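\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\tp}{\mathbb{TP}}
\newcommand{\F}{\mathcal F}
\newcommand{\hF}{\widehat{\mathcal F}}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\bK}{\overline{\mathcal K}}
\newcommand{\cS}{\mathcal S}
\newcommand{\dd}{\partial}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Tropical eigenwave and Poincar\'e duality}
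\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Powers of the eigenwave identify the $(p,q)$- and $(q,p)$-homology groups of
a smooth projective tropical variety. Mikhalkin and Zharkov proved this for
limits of complex families, and Amini and Piquerez removed the realizability
assumption. Both proofs rest on a comparison theorem, which computes tropical
homology by a Steenbrink complex.

We give a short proof that needs neither realizability nor the comparison
theorem. Tropical cohomology maps to the cohomology of the Steenbrink complex
through a ring homomorphism, and Poincar\'e duality forces this map to be
injective. Injectivity is all that the theorem requires.
\end{abstract}

\maketitle

\section{Projective tropical manifolds}
This section fixes the setting and states the theorem, together with the two
published results on which the proof depends. The terminology is that of
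\cite{MZ} and \cite{IKMZ}. Our varieties are projective and defined over
$\Q$, but they need not be limits of complex varieties.

\subsection{The eigenwave isomorphism}
Let $R\subset\Z^N$ be the set of the $N+1$ divisorial vectors of
$\tp^N\supset\R^N$. Their sum is zero, and each proper subset $I\subset R$
spans a simplicial cone $C_I$, called a {\em divisorial cone}.

Throughout, $X\subset\tp^N$ is an $n$-dimensional smooth projective tropical
variety, regular at infinity and defined over $\Q$. Thus $X$ is a compact
tropical manifold, and it is the closure of a polyhedral complex
$X^\circ\subset\R^N$ which is balanced with all weights equal to $1$. The
facets of $X^\circ$ are given by rational inequalities, and their recession
cones are divisorial cones. Each tangent cone of $X^\circ$ is, up to an
integral linear isomorphism, the support of the Bergman fan of a loopless
matroid. The realizable varieties of \cite[Section 7.1]{MZ} are all of this
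kind, cf. \cite[Section 2.2]{IKMZ}.

Let $\phi$ be the eigenwave of $X$. Its action on tropical homology is
recalled in Section \ref{sec:wave}.

\begin{theorem}\label{thm:main}
For all $q\ge p$ the map
$$\phi^{q-p}\cap:\ H_q(X;\F_p)\otimes\Q\to H_p(X;\F_q)\otimes\Q$$
is an isomorphism.
\end{theorem}

For realizable $X$ this is Theorem 7.1 of Mikhalkin and Zharkov \cite{MZ}.
They start from the comparison theorem of \cite{IKMZ}, which identifies
tropical homology with the second page of Steenbrink's spectral sequence
\cite{St}. They match the eigenwave with the monodromy by means of special
chains, the konstruktor, and then quote the classical theorem on the
monodromy weight filtration. Amini and Piquerez \cite{AP} obtained the
general case by proving combinatorial versions of all three steps. Their
comparison uses unimodular triangulations, the computation of the tropical
cohomology of compactified fans, and a tropical Deligne resolution. Recently
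Mikami \cite{Mi} gave a simpler construction of the spectral sequence; its
compatibility with the eigenwave is there taken from \cite{MZ} and \cite{AP}.

The new point of the present proof is that the comparison theorem, with all
the ingredients just listed, can be left out. We map tropical cohomology to
the cohomology of a Steenbrink complex $S$ by evaluating forms on the
vertices and rays of a triangulation. A one-line identity shows that the
eigenwave becomes multiplication by a variable $u$. The map is injective for
the same reason that a map of non-zero degree between closed oriented
manifolds is injective on cohomology. The complex $S$ and the linear algebra
on it are known; we include the proofs and name the sources as we go.

We may treat the components of $X$ separately and extend scalars. So from now
on $X$ is connected and all coefficients are real.

\subsection{Duality and Hodge--Riemann relations}
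The two results that we quote are also used in \cite{AP}. Write
$H^{p,q}(X)=H^q(X;\F^p)$ for the space dual to $H_q(X;\F_p)$, and $h^{p,q}$
for its dimension.

\begin{theorem}[{\cite[Theorems 1 and 2]{JSS}}]\label{thm:pd}
For a compact connected tropical manifold $X$ of dimension $n$ we have
$H^{n,n}(X)\cong\R$, and the cup product
$H^{p,q}(X)\times H^{n-p,n-q}(X)\to H^{n,n}(X)$ is a perfect pairing.
\end{theorem}

In \cite{JSS} the product is the wedge product of superforms. It is the cup
product because superforms resolve $\F^\bullet$ as a sheaf of algebras.

Next consider a simplicial fan with a generator $v$ chosen on each ray. Its
{\em Chow ring} $A^\bullet$ is the polynomial ring in the variables $x_v$
modulo two kinds of relations: $x_\eta:=\prod_{v\in\eta}x_v=0$ if $\eta$ does
not generate a cone of the fan, and $\sum\ell(v)x_v=0$ for every linear
function $\ell$. The space $A^k$ is spanned by the monomials $x_\eta$ of the
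$k$-dimensional cones. A function $\psi$, linear on each cone, is
{\em strictly convex} if for every cone $\sigma$ there is a linear $\ell$
such that $\psi-\ell$ vanishes on $\sigma$ and is positive on the remaining
rays of the cones containing $\sigma$. The images of these cones modulo the
span of $\sigma$ form the {\em star} of $\sigma$.

\begin{theorem}[{\cite{AHK}, \cite[Definition 1.5 and Theorem 1.6]{ADH}}]
\label{thm:hr}
Suppose that a rational simplicial fan has the support of a Bergman fan and
admits a strictly convex function. Let $A^\bullet$ be the Chow ring of the
star of any of its cones (the zero cone included), and $m$ the dimension of
this star. Let $L=\sum\psi(v)x_v$ with $\psi$ strictly convex on the star,
and let $\deg:A^m\to\R$ be linear and positive on the monomials of the
maximal cones. Then for $2k\le m$ the map $L^{m-2k}:A^k\to A^{m-k}$ is
bijective, and the form $(-1)^k\deg(L^{m-2k}ab)$ is positive definite on the
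primitive subspace $\{a\in A^k:L^{m-2k+1}a=0\}$.
\end{theorem}

\begin{example}
These two properties alone do not give the symmetry of Theorem
\ref{thm:main}. Take the familiar affine analog of a Kodaira surface, the
quotient of $\R^2$ by $(x,y)\mapsto(x+1,y)$ and $(x,y)\mapsto(x+y,y+1)$. It
satisfies Theorem \ref{thm:pd} and its local fans satisfy Theorem
\ref{thm:hr}, but $h^{1,0}=1$ and $h^{0,1}=2$. What it lacks is the global
convex function that we construct next.
\end{example}

\subsection{Triangulation}
Let $t$ be the last coordinate on $\R^{N+1}$. We place the points of $\R^N$
in the hyperplane $t=1$, and vectors, such as those of $R$, in $t=0$. For a
facet $P$ of $X^\circ$ let $\widehat P$ be the closed cone over $P$. We do
not need unimodularity, so the following lemma suffices.

\begin{lemma}\label{lem:fan}
There is a rational simplicial fan with support $\{t\ge0\}$ and with a
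strictly convex function $\psi$, such that each $\widehat P$ is a union of
its cones and its cones in $\{t=0\}$ are the divisorial cones.
\end{lemma}
\begin{proof}
For a facet $P$ with recession cone $C_I$ put
$$\psi_P(z)=\min\Big\{\sum_{\xi\in R}c_\xi\ :\ c_\xi\ge0,\ \
z-\sum_{\xi\in R}c_\xi\xi\in\widehat P\Big\}.$$
This is a non-negative, convex, rational piecewise linear function on the
half-space, with zero set $\widehat P$. The expansions $z=\sum c_\xi\xi$ of a
vector in $\{t=0\}$ differ by adding a constant to all the $c_\xi$. Hence
$\psi_P$ is linear on each divisorial cone, with value $0$ on $I$ and $1$ on
$R\setminus I$. It bends along every wall between these cones, because
$\sum\xi=0$ and $\sum\psi_P(\xi)>0$.

Therefore the domains of linearity of $\sum_P\psi_P$ form a fan with all the
required properties, except that it may not be simplicial. Stellar
subdivisions at its rays make it simplicial. They keep the simplicial cones
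intact and preserve the existence of a strictly convex function, see
\cite[Proposition 11.1.7]{CLS}.
\end{proof}

We fix such a fan and such a function $\psi$.

Notations:
\begin{itemize}
\item $V$ is the set of points at which the rays of the fan meet $X^\circ$,
and $E=V\cup R\subset\R^{N+1}$. Thus $t=1$ on $V$ and $t=0$ on $R$.
\item A {\em face} is a subset $\tau\subset E$ which meets $V$ and is the set
of generators of a cone of the fan lying in some $\widehat P$. We also regard
it as the polyhedron cut out of this cone by $t=1$.
\item $\la\tau\ra$ is the linear span of $\tau$, and
$T_\tau=\la\tau\ra\cap\{t=0\}$.
\end{itemize}

The points of a face $\tau$ are the sums $\sum_{v\in\tau}s_vv$ with
$s_v\ge0$ and $\sum_{v\in\tau\cap V}s_v=1$. Its closure in $\tp^N$ is
obtained by allowing $s_\xi=\infty$ for $\xi\in\tau\cap R$, and is the
product of a simplex and a cube. So $X$ is a regular cell complex. Its
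{\em cells} are the pairs $(\tau,I)$, where $\tau$ is a face and
$I\subset\tau\cap R$ is the set of infinite coordinates. We have
$(\tau,I)\preceq(\tau',I')$ if and only if $\tau\subset\tau'$ and
$I\supset I'$.

\section{The eigenwave}\label{sec:wave}

\subsection{Tropical (co)homology}
A sheaf $\G$ will mean a collection of vector spaces $\G(c)$, one for each
cell, with compatible maps $\G(c)\to\G(c')$ for $c\preceq c'$. Its cohomology
can be computed from the cellular cochains $\bigoplus_c\G(c)$, or from the
cochains of the barycentric subdivision,
$$C^q(\G)=\bigoplus_{c_0\prec\dots\prec c_q}\G(c_q).$$
The functor $C^\bullet$ is exact and carries the cup product. For a complex
of sheaves $\G$ we denote by $\HH(\G)$ the cohomology of the total complex
$C^\bullet(\G)$. We follow the Koszul sign rule, so the coboundary $\delta$
anticommutes with odd operators on the coefficients.

Inside $\Lambda^p(\R^{N+1}/\la I\ra)$ consider the subspaces
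$$\F_p(\tau,I)=\sum_{\eta\supset\tau}\Lambda^p\big(T_\eta/\la I\ra\big),
\qquad
\hF_p(\tau,I)=\sum_{\eta\supset\tau}\Lambda^p\big(\la\eta\ra/\la I\ra\big),$$
where $\eta$ runs over faces. The first is the coefficient system of tropical
homology. The dual spaces form sheaves of algebras $\F^\bullet$ and
$\hF^\bullet$. Explicitly, $\hF^\bullet(\tau,I)$ is the exterior algebra on
the linear functions vanishing on $I$, modulo the forms that vanish on
$\la\eta\ra$ for all faces $\eta\supset\tau$.

\subsection{The eigenwave as a connecting homomorphism}
For each cell $c=(\tau,I)$ choose a rational point $y_c$ in the relative
interior of $\tau$, and use its projection along $I$ as the barycenter of
$c$. By definition \cite[Sections 3.2 and 5.1]{MZ}, the eigenwave acts on
barycentric chains by
\begin{equation}\label{eq:wave}
\phi\cap\big(\beta\,[c_0,\dots,c_q]\big)
=\big((y_{c_1}-y_{c_0})\wedge\beta\big)\,[c_1,\dots,c_q].
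\end{equation}
This action is defined over $\Q$, and $\phi^k\cap$ is its $k$th iterate up to
sign. Let
$$\nu:H^{p,q}(X)\to H^{p-1,q+1}(X)$$
be the transpose of $\phi\cap$. For $p=1$ the next statement is
\cite[Proposition 3.5]{JRS}; see \cite[Section 5.1]{GS} and \cite{Mi} for
related descriptions of the monodromy.

\begin{proposition}\label{prop:connecting}
The sequence
$0\to\F^{p-1}\xrightarrow{\,t\wedge\,}\hF^p\to\F^p\to0$
is exact, and its connecting homomorphism is $\pm\nu$.
\end{proposition}
\begin{proof}
If $y$ is a point of $\tau$, then $\la\eta\ra=T_\eta\oplus\R y$ for all
$\eta\supset\tau$, and so $\hF_p=\F_p\oplus(y\wedge\F_{p-1})$ on $(\tau,I)$.
Thus the dual sequence $0\to\F_p\to\hF_p\to\F_{p-1}\to0$, whose second map is
contraction with $t$, is exact. Lift chains from $\F_{p-1}$ to $\hF_p$ by
$$\lambda\big(\beta\,[c_0,\dots,c_q]\big)
=(y_{c_0}\wedge\beta)\,[c_0,\dots,c_q].$$
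In $\lambda\dd-\dd\lambda$ all terms cancel except those that omit $c_0$, and
these give \eqref{eq:wave}.
\end{proof}

\section{The Steenbrink complex}

\subsection{Chow rings of faces}
For a subset $\sigma\subset E$ that meets $V$, let $A_\sigma$ be the quotient
of $\R[x_v:v\in E]$ by the relations
\begin{equation}\label{eq:relations}
x_\eta=0\ \text{ if $\sigma\cup\eta$ is not a face},\qquad
\sum_{v\in E}\ell(v)x_v=0\ \text{ for }\ell\in(\R^{N+1})^*.
\end{equation}
In particular $A_\sigma=0$ unless $\sigma$ is a face. Taking $\ell=t$ we get
\begin{equation}\label{eq:sum}
\sum_{v\in V}x_v=0.
\end{equation}
There are restriction (quotient) maps $A_\sigma\to A_{\sigma\cup v}$, and
multiplication by $x_v$ is a well-defined map $A_{\sigma\cup v}\to A_\sigma$.

Let $\sigma$ be a face. Using the linear relations to eliminate the $x_v$
with $v\in\sigma$, we see that $A_\sigma$ is the Chow ring of the star of
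$\sigma$ in the cone over $X^\circ$. This star has dimension
$m_\sigma=n+1-|\sigma|$. The element
$$L=\sum_{v\in E}\psi(v)x_v$$
is the class of a strictly convex function on it.

The star of a vertex $v\in V$ subdivides the tangent cone of $X^\circ$ at
$v$, and its rays are generated by the vectors $w-t(w)v$. For a maximal face
$\eta\ni v$ let $\vol\eta$ be the volume of the parallelepiped on these
vectors, $w\in\eta\setminus v$, with respect to the lattice $T_\eta\cap\Z^N$.
It does not depend on the choice of $v\in\eta\cap V$. The balancing condition
says that $x_{\eta\setminus v}\mapsto1/\vol\eta$ defines a linear function
$\deg_v$ on $A_v^n$. This is the usual degree map of a balanced fan
(\cite{FS}, \cite[Section 5]{AHK}), and we extend it by zero to the other
degrees.

For a face $\sigma\ni v$ and $a\in A_\sigma$ put
$\deg_\sigma(a)=\deg_v(x_{\sigma\setminus v}\,a)$. Then
$\deg_\sigma(x_{\eta\setminus\sigma})=1/\vol\eta$ for the maximal faces
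$\eta\supset\sigma$. Hence $\deg_\sigma$ does not depend on $v$, and
\begin{equation}\label{eq:adjoint}
\deg_{\sigma\cup w}(a)=\deg_\sigma(x_w a)\qquad(w\notin\sigma).
\end{equation}
Since the star of $\sigma$ is the star of a cone in the star of $v$, Theorem
\ref{thm:hr} applies to $(A_\sigma,L,\deg_\sigma)$.

\subsection{The complex $S$}
Let $e_v$, $v\in E$, be anticommuting variables. We write $e_\sigma$ for
their product over $\sigma$ in a fixed order, and $\dd_v=\dd/\dd e_v$. Let
$u$ be one more commuting variable. The following is the tropical Steenbrink
complex of \cite{IKMZ} and \cite{AP}, in a notation that absorbs the signs.

\begin{definition}
Put
$$S=\bigoplus_{\emptyset\ne\sigma\subset V}
\Big(A_\sigma\otimes\R[u]/(u^{|\sigma|})\Big)e_\sigma,\qquad
\theta=\sum_{v\in V}e_v,\qquad D=\sum_v x_v\dd_v+u\theta.$$
For $a\in A^k_\sigma$ the element $au^je_\sigma$ has bidegree
\begin{equation}\label{eq:bidegree}
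(p,q)=(k+|\sigma|-1-j,\ k+j).
\end{equation}
\end{definition}

By \eqref{eq:sum} we have $D^2=u\sum_{v\in V}x_v=0$. The operators $D$, $L$
and $u$ commute, and their bidegrees are $(0,1)$, $(1,1)$ and $(-1,1)$. We
denote the cohomology of $(S,D)$ by $H^{p,q}(S)$.

Define a symmetric bilinear form on $S$ by
$$\la au^ie_\sigma,\ bu^je_\sigma\ra=\deg_\sigma(ab)
\quad\text{if } i+j=|\sigma|-1,$$
all other pairings of such elements being zero. Then
\begin{equation}\label{eq:selfadjoint}
\la D\alpha,\beta\ra=\la\alpha,D\beta\ra.
\end{equation}
Indeed, by symmetry it is enough to take $\alpha=au^ie_\sigma$ and
$\beta=bu^je_ve_\sigma$ with $v\notin\sigma$. Both sides vanish unless
$i+j=|\sigma|-1$. In that case they are $\deg_{\sigma\cup v}(ab)$ and
$\deg_\sigma(x_vab)$, which agree by \eqref{eq:adjoint}.

\subsection{Harmonic elements}
The next argument is due to Deligne and Saito, see \cite[Section 4]{Sa} and
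\cite{GN}. It was brought to tropical geometry in \cite{AP}.

\begin{proposition}\label{prop:harmonic}
For $p\ge q$ the map $u^{p-q}:H^{p,q}(S)\to H^{q,p}(S)$ is injective.
\end{proposition}
\begin{proof}
On $S$ itself the map $u^{p-q}:S^{p,q}\to S^{q,p}$ is bijective, since it
replaces $u^j$ by $u^{|\sigma|-1-j}$. We will find an inner product whose
Laplacian commutes with $u$.

By Theorem \ref{thm:hr}, $L$ is the raising operator of an
$\mathfrak{sl}_2$-action on each $A_\sigma$. Likewise $u$ is the raising
operator of an $\mathfrak{sl}_2$-action on $\R[u]/(u^{|\sigma|})$. We get two
commuting triples $(L,H_1,Y_1)$ and $(u,H_2,Y_2)$ on $S$, where $H_1=p+q-n$
and $H_2=q-p$ on $S^{p,q}$. Recall that the Weyl element $e^Ze^{-Y}e^Z$ of a
triple $(Z,H,Y)$ acts by
\begin{equation}\label{eq:weyl}
\frac{Z^ia}{i!}\ \longmapsto\ (-1)^i\frac{Z^{r-i}a}{(r-i)!}
\qquad\text{if } Ya=0,\ Ha=-ra.
\end{equation}
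Let $w$ be the product of our two Weyl elements, and put
$$(\alpha,\beta)=(-1)^q\la\alpha,w\beta\ra\qquad\text{for }\alpha\in S^{p,q}.$$

This form is symmetric and positive definite. To see this, choose a basis of
the primitive subspace of each $A_\sigma^k$ that is orthogonal for the form
of Theorem \ref{thm:hr}. As $a$ runs over these bases, the non-zero elements
$L^ia\,u^je_\sigma$ form a basis of $S$. They are pairwise orthogonal by
\eqref{eq:weyl} and primitivity. Such an element has $q=k+i+j$, and $w$
contributes the sign $(-1)^{i+j}$. So its square is a positive multiple of
$(-1)^k\deg_\sigma(L^{m_\sigma-2k}a^2)>0$.

By \eqref{eq:selfadjoint} the adjoint of $D$ for this inner product is
$D^*=-w^{-1}Dw$. In $\operatorname{End}S$ the operator $D$ is a highest
weight vector of weight $1$ for both triples. Hence $D'=[Y_1,D]$ is a highest
weight vector of weight $1$ for the second triple. Applying \eqref{eq:weyl}
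twice with $r=1$ we obtain
$$D^*=-[Y_2,D'],\qquad\text{whence}\qquad[u,D^*]=-[H_2,D']=-D'.$$
Therefore the Laplacian $\Box=DD^*+D^*D$ satisfies
$$[u,\Box]=-(DD'+D'D)=-[Y_1,D^2]=0.$$
Thus $\ker\Box$ is a bigraded $u$-invariant subspace of $S$, and it maps
isomorphically onto $H(S)$. The injectivity of $u^{p-q}$ passes from
$S^{p,q}$ to this subspace.
\end{proof}

\section{Logarithmic forms}

\subsection{The sheaf $\K$}
For any $\sigma\subset E$ define a sheaf $\A_\sigma$ by
$$\A_\sigma(\tau,I)=
\begin{cases}A_{\sigma\cup\tau}&\text{if }\sigma\cap I=\emptyset,\\
0&\text{otherwise,}\end{cases}$$
with the restriction maps as structure maps.

\begin{definition}
Put $\K=\bigoplus_{\sigma\subset E}\A_\sigma e_\sigma$, with the differential
$d=\sum_{v\in E}x_v\dd_v$. We give $e_v$ the bidegree $(1,0)$ and $x_v$ the
bidegree $(1,1)$. The degree of a cochain is added to the second index.
\end{definition}

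The space $\K(\tau,I)$ is the quotient of the algebra
$\R[x_v:v\in E]\otimes\Lambda[e_v:v\notin I]$ by the linear relations in
\eqref{eq:relations} and by the monomials $x_\eta e_\sigma$ for which
$\eta\cup\sigma\cup\tau$ is not a face. The derivation $d$ preserves this
ideal, so $\K$ is a sheaf of differential graded algebras. By \eqref{eq:sum}
we have $d\theta=0$, so the same is true of
$$\bK=\K/\theta\K.$$

Now equip $\K[u]$ with the differential $D=d+u\theta$. The terms
$\A_\sigma u^je_\sigma$ with $j\ge|\sigma|$ form a subcomplex. The quotient
is
$$\cS=\bigoplus_{\emptyset\ne\sigma\subset E}
\Big(\A_\sigma\otimes\R[u]/(u^{|\sigma|})\Big)e_\sigma,$$
which we bigrade by \eqref{eq:bidegree}.

\begin{remark}
One may think of $e_v$ as a logarithmic $1$-form with a pole along a divisor
of class $x_v$. The algebra $\K$ imitates Morgan's model \cite{Mo} for the
complement of a normal crossing divisor; see \cite{BDF} for a matroid
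version. The truncation that defines $\cS$, and the next lemma, follow
Steenbrink \cite{St}. Mikami \cite{Mi} carries out Steenbrink's construction
for tropical logarithmic forms on a tropical special fiber.
\end{remark}

\subsection{Cohomology of $\bK$}
We show that $\HH(\bK)\cong\HH(\cS)\cong H(S)$. Both steps are formal and
make no use of smoothness.

\begin{lemma}\label{lem:theta}
Multiplication by $\theta$ induces a bigraded isomorphism
$\HH(\bK)\to\HH(\cS)$.
\end{lemma}
\begin{proof}
Given a cell $(\tau,I)$, choose $v\in\tau\cap V$. The operator $\dd_v$ is
well defined on $\K(\tau,I)$, because removing $v$ from $\sigma$ does not
change $\sigma\cup\tau$. Since $\dd_v\theta+\theta\dd_v=1$, the complex
$(\K,\theta)$ is exact.

Let $\K_r$ be the part of $\K$ with $|\sigma|=r$. Then $\cS$ is a finite
double complex with rows
$$\K_r\xrightarrow{u\theta}u\K_{r+1}\xrightarrow{u\theta}u^2\K_{r+2}
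\to\cdots,\qquad r\ge1,$$
connected by $d$. The $r$th row has cohomology only in its first term, where
it equals $\theta\K_{r-1}\cong\bK_{r-1}$. Hence the map $\theta:\bK\to\cS$,
which anticommutes with the differentials, is a quasi-isomorphism.
\end{proof}

\begin{lemma}\label{lem:sections}
For $\sigma\ne\emptyset$ the sheaf $\A_\sigma$ has no higher cohomology. Its
space of global sections is $A_\sigma$ if $\sigma\subset V$, and zero
otherwise. Consequently $S$ is the complex of global sections of $\cS$, and
$\HH(\cS)=H(S)$.
\end{lemma}
\begin{proof}
We work with cellular cochains, and use three times that the cone of an
isomorphism is acyclic. We may admit pairs $(\tau,I)$ in which $\tau$ meets
$V$ but is not a face, since their coefficients are zero.

Suppose that $\sigma$ contains some $\xi\in R$. The cells with $\xi\in I$
contribute nothing. The others come in pairs $(\tau,I)\prec(\tau\cup\xi,I)$,
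$\xi\notin\tau$, with equal coefficients. So the whole complex is the cone of
an isomorphism.

Now let $\sigma\subset V$. For $\xi\in R$ the cells with $\xi\in\tau$ span a
subcomplex. It is acyclic, because these cells come in pairs
$(\tau,I\cup\xi)\prec(\tau,I)$, $\xi\notin I$, with equal coefficients.
Dividing by such subcomplexes for one $\xi$ after another, we are left with
$\bigoplus_{\emptyset\ne\tau\subset V}A_{\sigma\cup\tau}$. Augment this
complex by the term $A_\sigma$ for $\tau=\emptyset$, and fix $v\in\sigma$.
The terms now come in pairs $\tau\subset\tau\cup v$, $v\notin\tau$, with
equal coefficients, so the augmented complex is acyclic.
\end{proof}

\subsection{Tropical forms as logarithmic forms}
For a cell $(\tau,I)$ and a linear function $\ell$ vanishing on $I$ put
$$\kappa(\ell)=\sum_{v\in E}\ell(v)e_v\in\K(\tau,I),$$
and extend $\kappa$ multiplicatively to exterior forms. The coefficient of
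$e_\sigma$ in $\kappa(\alpha)$ is the value of $\alpha$ on the vectors of
$\sigma$, and $e_\sigma=0$ unless $\sigma\cup\tau$ is a face. So $\kappa$
kills the forms that vanish on $\la\eta\ra$ for all faces $\eta\supset\tau$,
and defines a homomorphism of sheaves of algebras $\kappa:\hF^\bullet\to\K$.
By \eqref{eq:relations} we have
\begin{equation}\label{eq:kappa}
d\kappa=0,\qquad\kappa(t)=\theta.
\end{equation}
Since $\F^\bullet=\hF^\bullet/(t)$ by Proposition \ref{prop:connecting}, we
obtain a map $\F^\bullet\to\bK$ and hence a homomorphism of bigraded rings
$$\bar\kappa:H^{\bullet,\bullet}(X)\to\HH(\bK).$$

\begin{proposition}\label{prop:injective}
The homomorphism $\bar\kappa$ is injective.
\end{proposition}
\begin{proof}
By Theorem \ref{thm:pd} every non-zero bigraded ideal of
$H^{\bullet,\bullet}(X)$ contains the line $H^{n,n}(X)$. So it is enough to
find one class in $H^{n,n}(X)$ with non-zero image.

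We first check that the sequence
$$0\to\hF^1\xrightarrow{\ \kappa\ }\K^{1,0}\xrightarrow{\ d\ }\K^{1,1}\to0$$
is exact. For a cell $(\tau,I)$ consider real functions on the finite set
$\{v\in E:\tau\cup v\text{ is a face}\}$. The three terms are, in order, the
linear functions vanishing on $I$, all functions vanishing on $I$, and all
functions modulo the linear ones. Exactness on the left and in the middle is
then clear. On the right it holds because $I$ is linearly independent.

Dividing the first two terms by $\R t$ and $\R\theta$, we see that
$\bar\kappa$ is bijective in the bidegrees $(1,q)$. Now $L$ is a closed
global section of $\K^{1,1}$. Hence $[L]=\bar\kappa(\omega)$ for some
$\omega\in H^{1,1}(X)$, and $\bar\kappa(\omega^n)=[L^n]$.

Under Lemmas \ref{lem:theta} and \ref{lem:sections} the class $[L^n]$
corresponds to the class of $L^n\theta\in S$. The element $\theta\in S$
satisfies $D\theta=0$, so by \eqref{eq:selfadjoint} it pairs to zero with the
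image of $D$. But
$$\la L^n\theta,\theta\ra=\sum_{v\in V}\deg_v(L^n)>0$$
by Theorem \ref{thm:hr}. Thus $\bar\kappa(\omega^n)\ne0$.
\end{proof}

It remains to follow the eigenwave through this map.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:injective} and Lemmas \ref{lem:theta} and
\ref{lem:sections}, the bigraded map
$$\iota=\theta\bar\kappa:H^{\bullet,\bullet}(X)\to\HH(\cS)=H(S)$$
is injective. Represent $\gamma\in H^{p,q}(X)$ by a cocycle, and lift this
cocycle to $b\in C^q(\hF^p)$. By Proposition \ref{prop:connecting} we have
$\delta b=t\wedge b'$, where $b'\in C^{q+1}(\hF^{p-1})$ lifts a cocycle
representing $\pm\nu\gamma$. Regard $\kappa(b)$ as a cochain of $\cS$ by
means of $\K\subset\K[u]\to\cS$. Then \eqref{eq:kappa} gives
$$(\delta+D)\,\kappa(b)=\theta\kappa(b')+u\,\theta\kappa(b).$$
The left side is a coboundary, so $\iota(\nu\gamma)=\pm u\,\iota(\gamma)$.

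Proposition \ref{prop:harmonic} now shows that
$\nu^{p-q}:H^{p,q}(X)\to H^{q,p}(X)$ is injective whenever $p\ge q$. Apply
this to $(p,q)$ and to $(n-q,n-p)$. With Theorem \ref{thm:pd} we get
$$h^{p,q}\le h^{q,p}=h^{n-q,n-p}\le h^{n-p,n-q}=h^{p,q}.$$
Hence $\nu^{p-q}$ is bijective, and so is its transpose
$\pm\phi^{p-q}\cap:H_p(X;\F_q)\to H_q(X;\F_p)$. This map is defined over
$\Q$, so it is bijective with rational coefficients as well. Exchanging the
letters $p$ and $q$ gives the theorem.
\end{proof}

\begin{thebibliography}{IKMZ}

\bibitem[AHK]{AHK} K.~Adiprasito, J.~Huh, E.~Katz,
{\em Hodge theory for combinatorial geometries},
Ann. of Math. 188 (2018), 381--452.

\bibitem[AP]{AP} O.~Amini, M.~Piquerez,
{\em Hodge theory for tropical varieties}, arXiv:2007.07826.

\bibitem[ADH]{ADH} F.~Ardila, G.~Denham, J.~Huh,
{\em Lagrangian geometry of matroids},
J. Amer. Math. Soc. 36 (2023), 727--794.

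\bibitem[BDF]{BDF} C.~Bibby, G.~Denham, E.~M.~Feichtner,
{\em A Leray model for the Orlik--Solomon algebra}, arXiv:1910.10001.

\bibitem[CLS]{CLS} D.~Cox, J.~Little, H.~Schenck,
{\em Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem[FS]{FS} W.~Fulton, B.~Sturmfels,
{\em Intersection theory on toric varieties}, Topology 36 (1997), 335--353.

\bibitem[GS]{GS} M.~Gross, B.~Siebert,
{\em Mirror symmetry via logarithmic degeneration data, II},
J. Algebraic Geom. 19 (2010), 679--780.

\bibitem[GN]{GN} F.~Guill\'en, V.~Navarro Aznar,
{\em Sur le th\'eor\`eme local des cycles invariants},
Duke Math. J. 61 (1990), 133--155.

\bibitem[IKMZ]{IKMZ} I.~Itenberg, L.~Katzarkov, G.~Mikhalkin, I.~Zharkov,
{\em Tropical homology}, Math. Ann. 374 (2019), 963--1006.

\bibitem[JRS]{JRS} P.~Jell, J.~Rau, K.~Shaw,
{\em Lefschetz $(1,1)$-theorem in tropical geometry},
\'Epijournal G\'eom. Alg\'ebrique 2 (2018), Article 11.

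\bibitem[JSS]{JSS} P.~Jell, K.~Shaw, J.~Smacka,
{\em Superforms, tropical cohomology, and Poincar\'e duality},
Adv. Geom. 19 (2019), 101--130.

\bibitem[Mi]{Mi} R.~Mikami,
{\em Tropical cohomology via reductions of tropical varieties},
arXiv:2605.24888.

\bibitem[MZ]{MZ} G.~Mikhalkin, I.~Zharkov,
{\em Tropical eigenwave and intermediate Jacobians},
in: Homological mirror symmetry and tropical geometry, Springer, 2014,
309--349. Numbering as in arXiv:1302.0252.

\bibitem[Mo]{Mo} J.~Morgan,
{\em The algebraic topology of smooth algebraic varieties},
Publ. Math. IH\'ES 48 (1978), 137--204.

\bibitem[Sa]{Sa} M.~Saito,
{\em Modules de Hodge polarisables}, Publ. RIMS 24 (1988), 849--995.

\bibitem[St]{St} J.~Steenbrink,
{\em Limits of Hodge structures}, Invent. Math. 31 (1976), 229--257.

\end{thebibliography}

\end{document}
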